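\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}

\title{The Imry-Ma Length and Critical Point Scaling of Migdal-Kadanoff Spin Glasses in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the droplet picture a weak field $H$ cuts off spin glass correlations at the Imry-Ma length, where the field energy $H\sqrt{q}\,L^{d/2}$ matches the zero-field stiffness. We prove this for the Migdal-Kadanoff recursion in which Gaussian random fields move with their bonds. From that recursion Yeo and Moore obtained numerically the crossover function $f(R)$ in dimension $d=3$. For every integer $d\ge3$ we determine the correlation length $\xi$ from the zero-field flow, to within factors which depend only on $d$, uniformly from $T\to0$ through the critical region. In particular $\xi$ is of order $H^{-1/(d/2-\theta)}$ at every $T<T_c$, where $\theta$ is the stiffness exponent, and there is no de Almeida-Thouless line. These results need no scaling hypothesis. If the zero-field exponents $\nu$ and $\eta$ exist, they imply that $f(R)$ has no zero and is of order $|R|^{-x}$ as $R\to-\infty$, with the value of $x$ proposed by Yeo and Moore.
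\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

What a weak magnetic field does to a short-range spin glass is still disputed. In mean-field theory the glass phase survives below the de Almeida-Thouless (AT) line \cite{AT}, which has now been proved to bound the replica symmetric phase of the Sherrington-Kirkpatrick model \cite{Lopatto}. Field theory has been used to argue both against \cite{MB} and for \cite{PT} such a line below six dimensions. The droplet picture \cite{McMillan,BM,FH} has no line, and it makes a quantitative prediction. Following Imry and Ma \cite{IM}, one balances the stiffness $L^\theta$ of a region of size $L$ against its field energy $HL^{d/2}$, and finds a correlation length $\xi\sim H^{-1/(d/2-\theta)}$.

Yeo and Moore \cite{YM} examined the question near the zero-field transition, where scaling \cite{FS} suggests
\begin{equation}
\frac{1}{\xi H^{4/(d+2-\eta)}}\sim f(R),\qquad R=\frac{t}{H^{2/\Delta}}.
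\label{fdef}
\end{equation}
Here $t=T/T_c-1$ and $\Delta=\nu(d+2-\eta)/2$. An AT line inside the scaling region would be a zero of $f$. They computed $f$ numerically in $d=3$ with two Migdal-Kadanoff (MK) schemes and saw no zero. By assuming the Imry-Ma balance they also predicted $f\sim|R|^{-x}$ for $R\to-\infty$, with
\begin{equation}
x=\frac{\nu}{d/2-\theta}\left[\theta-\frac{d-2+\eta}{4}\right].
\label{xdef}
\end{equation}
Their Scheme II, in which the fields move with the bonds as in Ref.~\cite{Cao}, agreed better with Monte Carlo data. It is the scheme studied here.

Even within the MK approximation the Imry-Ma argument is not obviously right. It locates the scale at which the zero-field flow fails, but says nothing about where the flow goes next. With the fields moved to the decimated spins, Angelini and Biroli \cite{AB} found numerically that for $d$ above about $8$ it goes to a new glassy fixed point. Salmon and Nobre \cite{SN} reported a spin glass attractor in a field on three-dimensional hierarchical lattices. Drossel, Bokil and Moore \cite{DBM} found no transition, but on the hierarchical lattice their effective exponent differed from the droplet value. The closest rigorous work is in zero field. Collet and Eckmann \cite{CE} proved spin glass order in very high dimension, and Pei \cite{Pei} recently proved it for the three-dimensional MK lattice. We know of no earlier proof of the Imry-Ma law for these models in a field.

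In this paper we prove that law for Scheme II in every integer dimension $d\ge3$. The upper and lower bounds on $\xi$ match, and their constants do not depend on temperature, so they can be used in the scaling limit. The result is stated in Sec.~\ref{sec:model}. The zero-field estimates which it needs are obtained in Sec.~\ref{sec:zero}. In Sec.~\ref{sec:fields} we show that linear response is accurate up to a fixed fraction of the Imry-Ma length, and in Sec.~\ref{sec:decay} we control the flow beyond that length. The proof is completed in Sec.~\ref{sec:crossover}, where Eq.~(\ref{xdef}) is deduced. That last step alone involves an assumption, namely that $\nu$ and $\eta$ exist in zero field.

\section{The Migdal-Kadanoff recursion in a field}
\label{sec:model}

A bond of level $n$ has length $L=2^n$ and energy $-(J_nss'+a_ns+b_ns')$, where $s,s'=\pm1$ are its end spins. The bare variables $J_0,a_0,b_0$ are independent centered Gaussians with standard deviations $1,H,H$. (Ref.~\cite{YM} has $H/2d$ in place of $H$.) Put $p=2^{d-1}\ge4$. The sum of $p$ independent bonds is a \emph{bundle}, with parameters $(K,A,B)$. A bond of the next level consists of two independent bundles in series. Their common spin feels the field $h=B_1+A_2$ and is traced out. With $\phi(y)=T\ln\cosh(y/T)$ and $K_\pm=K_1\pm K_2$, this gives
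\begin{gather}
J'=\tfrac14\left[\phi(h+K_+)+\phi(h-K_+)-\phi(h+K_-)-\phi(h-K_-)\right],\label{recJ}\\
a'=A_1+\tfrac12(\psi_++\psi_-),\qquad b'=B_2+\tfrac12(\psi_+-\psi_-),\qquad
\psi_\pm=\tfrac12\int_{-h}^{h}\phi'(K_\pm+y)\,dy .\label{recab}
\end{gather}
The distribution of $(J,a,b)$ has three symmetries, which the recursion preserves. They are \emph{field reversal} $(J,-a,-b)$, the \emph{gauge} transformation $(-J,-a,b)$, and \emph{reflection} $(J,b,a)$.

We write $\E$ for the disorder average and $\|X\|_k=(\E|X|^k)^{1/k}$. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $d$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

Eq.~(\ref{recJ}) has two other useful forms,
\begin{equation}
J'=\frac14\int_{-K_1}^{K_1}\!dy\int_{-K_2}^{K_2}\!dy'\,\phi''(h+y+y'),\qquad
e^{4J'/T}=\frac{\cosh(2K_+/T)+\cosh(2h/T)}{\cosh(2K_-/T)+\cosh(2h/T)} .
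\label{forms}
\end{equation}
Thus $|J'|$ increases with $|K_1|$ and $|K_2|$ and decreases with $|h|$, and
\begin{equation}
|J'|\le\min\left(|K_1|,|K_2|,\frac{|K_1K_2|}{T}\right),\qquad
\tanh\frac{|J'|}{T}\le\tanh\frac{|K_1|}{T}\tanh\frac{|K_2|}{T}.
\label{basic}
\end{equation}
At $h=0$ the second relation is an equality, and $|J'|\ge\min(|K_1|,|K_2|)-T$. Because $|\phi'|\le1$, a change of the arguments alters $J'$ by at most $\max(|\delta K_1|,|\delta K_2|)+|\delta h|$. For the same reason $|\psi_\pm|\le|h|$, so $u=|a|+|b|$ obeys
\begin{equation}
u'\le u^{(1)}+\dots+u^{(2p)},
\label{usum}
\end{equation}
where the sum runs over the $2p$ constituent bonds.

As in Ref.~\cite{YM}, we follow the width $J(n)=\|J_n\|_2$. At any field
\begin{equation}
J(n+1)^2\le\frac{2p}{3}J(n)^2,\qquad \|J_{n+1}\|_4^2\le pJ(n)^2,\qquad J(n+1)\le\frac{p}{T}J(n)^2 .
\label{moments}
\end{equation}
The last two follow at once from Eq.~(\ref{basic}). For the first, note that $\E J'^2\le(\E|K|)^2$, and split the bundle into two halves, $K=X+X'$. If $Q$ is the quantile function of $|X|$, symmetry gives $\E|K|=\E\max(|X|,|X'|)=\int_0^12vQ(v)\,dv\le(\frac43\E X^2)^{1/2}$.

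Yeo and Moore read $\xi$ from the decay $J(n)\sim e^{-L/\xi}$. Accordingly we define
\begin{equation}
\frac1\xi=-\lim_{n\to\infty}2^{-n}\ln J(n)=\sup_n\,2^{-n}\ln\frac{T}{pJ(n)} .
\label{xidef}
\end{equation}
The sequence on the right is nondecreasing by Eq.~(\ref{moments}). So the limit exists, and it is nonnegative because $J(n)\le p^{n/2}$.

Two zero-field quantities enter the Imry-Ma balance. The stiffness is $\Upsilon_n=\|J_n^0\|_2$, where the superscript $0$ means $H=0$. The order parameter $q_n$ is $\E\langle s_i\rangle^2$ in a bond of level $n$ with both end spins up, averaged over the $2(2p)^n$ ends $i$ of its bare bonds. We put
\begin{equation}
w_n=H\sqrt{q_n}\,L^{d/2},\qquad
L_*=\min\{2^n:\ w_n\ge\Upsilon_n\ \text{ or }\ \Upsilon_n\le T/2p\}.
\label{Lstar}
\end{equation}
Thus $L_*$ is the first scale at which the stiffness loses either to the field or to the temperature.

Next let $m$ be the first $n$ at which $\Upsilon_n$ lies outside the window $T/2p<\Upsilon_n<MT$. Here $M$ is a large constant, fixed in Sec.~\ref{sec:zero}. Then $\ell=2^m$ is the scale at which the zero-field flow leaves the critical region. We shall see that it leaves through the top of the window exactly when $T$ is below a temperature $T_c$, and that $\ell=\infty$ at $T_c$. When $\ell$ is finite, the natural measure of the field is $z=H\sqrt{q_m}\,\ell^{d/2}$.

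\medskip
\noindent\textbf{Theorem.} \emph{Let $d\ge3$ be an integer, $0<T<2^d$ and $0\le H<1$. Then}
\begin{equation}
\xi(T,H)\asymp L_*(T,H),\qquad\text{\emph{and}}\qquad \xi(T,H)\lesssim 1/H .
\label{main}
\end{equation}
\emph{There is an exponent $0<\theta\le(d-2)/2$, depending only on $d$, such that $\Upsilon_n\asymp(L/\ell)^\theta$ for all $T<T_c$ and $L\ge\ell$. Whenever $\ell$ is finite,}
\begin{equation}
\frac{\xi}{\ell}\asymp
\begin{cases}
z^{-1/(d/2-\theta)}, & z\le1,\ T<T_c,\\
1, & z\le1,\ T>T_c,
\end{cases}
\qquad\qquad
z^{-2/(d-1)}\lesssim\frac{\xi}{\ell}\lesssim z^{-2/d},\quad z\ge1 .
\label{cross}
\end{equation}

\section{The stiffness in zero field}
\label{sec:zero}

In this section $H=0$ and we drop the superscript. We shall find $\theta$ and $M$ such that, \emph{whenever $\Upsilon_m\ge MT$,}
\begin{equation}
\Upsilon_n\asymp2^{\theta(n-m)},\qquad \Pp(|K_n|\le y)\lesssim\frac{y+T}{\Upsilon_n}\qquad(n\ge m,\ y\ge0).
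\label{stiff}
\end{equation}
The idea of controlling the weight near zero coupling at every scale is due to Collet and Eckmann \cite{CE}. The preservation of unimodality, the comparison with distributions having an atom at zero, and the ratio $302/315$ below all appear in the work of Pei \cite{Pei}, who obtains geometric growth of the couplings. We need matching upper and lower bounds which are uniform up to $T_c$, so we give the whole argument.

\medskip
\emph{Unimodal distributions}:
Call $X$ unimodal if it is symmetric and its tail $\Pp(|X|>y)$ is convex. Equivalently $X=YU$, where $Y\ge0$ and $U$ is independent and uniform on $[-1,1]$. Sums of independent unimodal variables are unimodal \cite{DJ}.

Decimation also preserves unimodality. It suffices to take $T=1$ and $|K_i|$ uniform on $[0,Y_i]$. The variable $v=-\ln\tanh y$ is additive under decimation, and $|dv/dy|=2\sinh v$. With $v_i=-\ln\tanh Y_i$, the density of $|J'|$ at $y$ vanishes for $v<v_1+v_2$, and otherwise equals
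\[
\frac{1}{2Y_1Y_2}\int_{v_1}^{v-v_2}\frac{\sinh v\;dv'}{\sinh v'\sinh(v-v')}
=\frac{1}{2Y_1Y_2}\ln\frac{\sinh(v-v_1)\sinh(v-v_2)}{\sinh v_1\sinh v_2}.
\]
This increases with $v$ and so decreases with $y$. Hence all zero-field couplings are unimodal.

We use the following form of Birnbaum's comparison \cite{Birnbaum}. \emph{If $\Pp(|X|\le y)\ge\mu\Pp(|X'|\le y)$ for all $y$, the same holds after an independent unimodal $Z$ is added to both $X$ and $X'$.} Indeed $\Pp(|v+Z|\le y)$ is even in $v$ and nonincreasing in $|v|$, so it is a mixture of indicators of centered intervals. Taking $\mu=1$ and replacing one bond at a time, we see that the recursion preserves the pointwise order of tails.

\medskip
\emph{A reference flow}:
Let $V_k$ be the bundle coupling after $k$ steps at $T=0$, where $|J'|=\min(|K_1|,|K_2|)$, starting from $V_0=U$. Denote its tail by $P_k$ and its density at the origin by $1/2r_k$. A log-concave density has a log-concave tail, and log-concavity is preserved by products and convolutions \cite{DJ}. Hence all bond and bundle couplings in this flow are log-concave. For any symmetric log-concave $V$, with tail $P$ and density $1/2r$ at the origin,
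\begin{equation}
1-y/r\le P(y)\le e^{-y/r},\qquad \|V\|_2\asymp r,\qquad P(y)^\lambda\le P(\lambda y)\quad(0<\lambda\le1),
\label{logc}
\end{equation}
and the last inequality is reversed for $\lambda\ge1$.

The tail of $V_j$ exceeds that of $r_jU$, so $r_{j+k}\ge r_jr_k$. The first decimation gives a triangular density, which makes $V_1$ a sum of $2p\ge8$ variables uniform on $[-\frac12,\frac12]$. For eight such variables the density at the origin is $\pi^{-1}\int_{-\infty}^\infty(\sin y/y)^8dy=151/315$. Therefore $r_1\ge315/302>1$.

\medskip
\emph{Upper comparison}:
Start at any $T\ge0$ from a unimodal bundle coupling with $\|K\|_2\le1$. Let $\tilde P_k$ be the tail after $k$ steps. We claim that
\begin{equation}
\tilde P_k(y)\le\epsilon_k+(1-\epsilon_k)P_k(y/\lambda_k),\qquad
\epsilon_{k+1}=2p\,\epsilon_k^{3/2},\qquad \lambda_{k+1}=\frac{\lambda_k}{1-\sqrt{\epsilon_k}/2},
\label{upper}
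\end{equation}
where $\epsilon_0$ is a small constant and $\lambda_0=\epsilon_0^{-1/2}$. For $k=0$ this follows from Chebyshev's inequality and convexity.

For the induction put $\epsilon'=2\epsilon^{3/2}$. For $0\le P\le1$ we have $2\epsilon P\le\sqrt\epsilon P^2+\epsilon^{3/2}$, and so
\[
[P+\epsilon(1-P)]^2\le P^2+(1-P)(\sqrt\epsilon P^2+\epsilon')\le\epsilon'+(1-\epsilon')P^{2-\sqrt\epsilon}.
\]
By Eq.~(\ref{logc}), the tail after decimation is then at most $\epsilon'+(1-\epsilon')P_k(y/\lambda_{k+1})^2$. Applying the comparison $p$ times with $\mu=1-\epsilon'$ proves Eq.~(\ref{upper}).

The $\epsilon_k$ fall doubly exponentially, and $\lambda_k$ stays bounded. For $k\ge1$, Eq.~(\ref{moments}) also gives $\tilde P_k(y)\le C^ky^{-4}$. Hence $\tilde P_k(y)\le P_k(y/\lambda_k)+\min(\epsilon_k,C^ky^{-4})$, and integration yields
\begin{equation}
\|K_k\|_2^2\lesssim r_k^2+(\epsilon_kC^k)^{1/2}\lesssim r_k^2 .
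\label{upper2}
\end{equation}
Applied to $V_j/\|V_j\|_2$ at $T=0$, this shows that $r_{j+k}\lesssim r_jr_k$. Fekete's lemma, used in both directions, now provides an exponent $\theta$ with
\begin{equation}
r_k\asymp2^{\theta k},\qquad\theta\ge\log_2(315/302)>0 .
\end{equation}

\medskip
\emph{Lower comparison}:
Suppose instead that the initial unimodal tail is at least $(1-\epsilon_0)P_0(y/\lambda_0)$, and put $\sigma=\epsilon_0+T/\lambda_0$. We claim that if $\sigma$ is below a small constant $\sigma_*$, then
\begin{equation}
\tilde P_k(y)\ge(1-\epsilon_k)P_k(y/\lambda_k),\qquad\epsilon_k\lesssim\sigma2^{-\theta k},\qquad\lambda_k\ge\lambda_0/2 .
\label{lower}
\end{equation}
Assume the first inequality at step $k$. Write $P(y)=P_k(y/\lambda_k)$ and $\tau_k=(T/\lambda_kr_k)^{1/2}$. Log-concavity and Eq.~(\ref{logc}) give
\[
P(y+T)\ge P\big((1+\tau_k)y\big)\,P\big(T(1+\tau_k)/\tau_k\big)\ge(1-2\tau_k)P\big((1+\tau_k)y\big).
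\]
The tail after decimation is at least $\tilde P_k(y+T)^2$. It is therefore at least $(1-\delta)P((1+\tau_k)y)^2$, with $\delta=2\epsilon_k+4\tau_k$. This is the tail of a rescaled reference bond which is deleted with probability $\delta$.

Let $Q_i$ be the tail of a sum of $i$ such bonds, none deleted. By Eq.~(\ref{logc}) we have $1-Q_{p-1}\le C(1-Q_p)$, and hence $Q_{p-1}\ge Q_p[1-C(1-Q_p)]$. In a bundle, one deletion has probability at most $p\delta$, and two or more have probability at most $p^2\delta^2$. For small $\delta$ it follows that
\[
\tilde P_{k+1}\ge(1-p^2\delta^2)\,Q_p\,[1-C\delta(1-Q_p)]\ge(1-p^2\delta^2)\,Q_p^{1+C\delta}.
\]
By Eq.~(\ref{logc}) we may thus take $\epsilon_{k+1}=p^2\delta^2$ and $\lambda_{k+1}=\lambda_k/(1+C\delta)$.

As long as $\lambda_k\ge\lambda_0/2$, we have $\tau_k^2\lesssim\sigma2^{-\theta k}$. The recursion $\epsilon_{k+1}\lesssim\epsilon_k^2+\tau_k^2$ then gives $\epsilon_k\lesssim\sigma2^{-\theta k}$. The successive values of $\delta$ sum to $O(\sqrt\sigma)$, so $\lambda_k$ never falls below $\lambda_0/2$. This proves Eq.~(\ref{lower}).

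\medskip
\emph{Leaving the critical region}:
Write the bundle coupling at level $n$ as $YU$. For fixed $Y_1,Y_2$,
\[
\E\min(Y_1^2U_1^2,Y_2^2U_2^2)=\int_0^\infty2y\,(1-y/Y_1)_+(1-y/Y_2)_+\,dy\le\frac{Y_1^2+Y_2^2}{12}.
\]
Using this on the event that both $Y_i$ exceed $y$, we find
\begin{equation}
\Upsilon_{n+1}^2\le y^2+\tfrac p2\,\Pp(Y>y)\,\Upsilon_n^2\qquad(y\ge0).
\label{half}
\end{equation}
The case $y=0$, applied to the reference flow, gives $\theta\le(d-2)/2$.

Now suppose $\Upsilon_m\ge MT$. If $m=0$, then $T\le1/M$. The Gaussian bundle satisfies the hypothesis of Eq.~(\ref{lower}) with $\epsilon_0=0$ and $\lambda_0=1$, provided $M>1/\sigma_*$. Eqs.~(\ref{upper2}) and (\ref{lower}) then give Eq.~(\ref{stiff}).

If $m>0$, then $\Upsilon_m\ge\Upsilon_{m-1}\ge MT/\sqrt p$. Take $n=m-1$ and $y=\lambda=\Upsilon_{m-1}/2$ in Eq.~(\ref{half}). This shows that $\Pp(Y>\lambda)\ge3/2p$, so the bundle tail is at least $\mu(1-y/\lambda)_+$ with $\mu=3/2p$. After decimation the tail is at least $\mu^2[1-2(y+T)/\lambda]_+$. By comparison, the next bundle obeys a bound of the original form with
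\begin{equation}
\mu'=1-[1-\mu^2(1-2T/\lambda)]^p,\qquad\lambda'=\lambda/2-T .
\label{perc}
\end{equation}

At $T=0$, $\mu'>\mu$ is equivalent to $(p-1)\ln(1-\mu)+p\ln(1+\mu)<0$. This function is concave and vanishes at $0$. At $\mu=3/2p\le3/8$ it is at most $-p\mu^2+\mu+\mu^2/[2(1-\mu)]<0$. It is therefore negative on $[3/2p,1)$, and the iterates tend to $1$.

Choose $k_0\ge1$ so that $k_0$ iterations at $T=0$ bring $\mu$ above $1-\sigma_*/3$. Then fix $M>1/\sigma_*$ so large that $k_0$ iterations of Eq.~(\ref{perc}) give $\lambda>0$ and $1-\mu+T/\lambda<\sigma_*$. Eq.~(\ref{lower}) now applies from level $m-1+k_0$ onwards. Since $m>0$ we have $1/M<T<2p$, so $T$, $\Upsilon_m$ and the final $\lambda$ are all of order $1$. Together with Eq.~(\ref{upper2}), this gives Eq.~(\ref{stiff}) for $n\ge m-1+k_0$. At the boundedly many earlier levels $\Upsilon_n\asymp T$ by Eq.~(\ref{moments}), so Eq.~(\ref{stiff}) holds there too.

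The flow therefore leaves through the top exactly when $\Upsilon_n>MT$ for some $n$. By Eq.~(\ref{moments}), it leaves through the bottom exactly when $\Upsilon_n<T/p$ for some $n$. Both conditions are open in $T$, and $\Upsilon_n/T$ is nonincreasing in $T$ by comparison. So the first defines an interval $0<T<T_c$ with $1/M\le T_c\le p$, and $m=\infty$ at $T_c$.

\section{The growth of the fields}
\label{sec:fields}

\emph{Linear response}:
Let $\hat a_n,\hat b_n$ be the parts of $a_n,b_n$ which are linear in the bare fields. They obey
\begin{equation}
\hat a'=\hat A_1+\alpha_1\hat h,\qquad\hat b'=\hat B_2+\alpha_2\hat h,\qquad
\alpha_{1,2}=\tfrac12\left[\phi'(K_+^0)\pm\phi'(K_-^0)\right].
\label{linear}
\end{equation}
Here $\alpha_i$ is odd in $K_i^0$, has the sign of $K_i^0$, and is even in the other coupling. Also $|\alpha_1|+|\alpha_2|\le1$. Differentiating the free energy shows that $\hat a_n+\hat b_n$ is the sum of the bare fields, each multiplied by the magnetization $\langle s_i\rangle$ used to define $q_n$. Gauge symmetry gives $\E\hat a_n\hat b_n=0$. Hence $\|\hat a_n\|_2=\|\hat b_n\|_2=w_n$.

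Suppose that fields $(e,e')$ are put on the ends of every bond of level $j$ and carried to level $n$ by Eq.~(\ref{linear}). Let each pair be the same function of its own bond's bare variables, odd in the bare fields. Each field enters with a coefficient of modulus at most $1$, which depends only on the couplings. Given the couplings, the contributions of different bonds are independent and centered. Each resulting end field therefore has mean square at most
\begin{equation}
(2p)^{n-j}\,\E(|e|+|e'|)^2 .
\label{volume}
\end{equation}
In particular $w_n\lesssim(2p)^{(n-j)/2}w_j$.

For a lower bound we must exclude cancellation in Eq.~(\ref{linear}). We claim that
\begin{equation}
\E[g(J^0)\hat a\hat b]\ge0,\qquad\E[g(K^0)\hat A\hat B]\ge0
\label{pos}
\end{equation}
for every bounded odd $g$ which is nonnegative on the positive axis. The first holds at level $0$.

Products of fields from different bonds average to zero by field reversal. So the second expression equals $p\,\E[\tilde g(J^0)\hat a\hat b]$, where
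\[
\tilde g(v)=\int_0^\infty g(y)[\varrho(y-v)-\varrho(y+v)]\,dy
\]
and $\varrho$ is the density of the sum of the other $p-1$ couplings. Unimodality makes $\tilde g(v)\ge0$ for $v\ge0$. Thus the first inequality implies the second. After decimation,
\[
\E[g(J'^0)\hat a'\hat b']=\E\,g(J'^0)\left[\alpha_2\hat A_1\hat B_1+\alpha_1\hat A_2\hat B_2+\alpha_1\alpha_2(\hat B_1^2+\hat A_2^2)\right].
\]
The last term is nonnegative pointwise. For fixed $K_2^0$, the factor $g(J'^0)\alpha_2$ is an admissible function of $K_1^0$, so the first term has nonnegative mean. The same holds for the second, and Eq.~(\ref{pos}) follows by induction.

Now square Eq.~(\ref{linear}) and drop the cross terms by Eq.~(\ref{pos}). Since $\E\hat h^2=2pw_n^2$,
\begin{equation}
w_{n+1}^2\ge2pw_n^2-\tfrac12\E[W\hat h^2]\ge pw_n^2,\qquad
W=1-\alpha_1^2-\alpha_2^2=\tfrac12\sum_\pm{\rm sech}^2(K_\pm^0/T).
\label{wgrow}
\end{equation}

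We also need fourth moments. Let $X_1,\dots,X_{2p}\ge0$ be independent copies of $X$. Their sum is at most the largest plus $2p$ times the second largest. The fourth power of the second largest is at most $\sum_{i<j}X_i^2X_j^2$. Hence
\begin{equation}
\Big\|\sum_iX_i\Big\|_4\le(2p)^{1/4}\|X\|_4+C\|X\|_2 .
\label{four}
\end{equation}
Eq.~(\ref{usum}) also holds for the linear fields. Since $(2p)^{1/4}<\sqrt p\le w_{n+1}/w_n$, iteration gives $\|\hat a_n\|_4\lesssim w_n$.

For $T<T_c$ and $n\ge m$, the probability bound in Eq.~(\ref{stiff}) holds for $K^0_\pm$ as well, by comparison. So $\E W\lesssim T/\Upsilon_n$. The Cauchy-Schwarz inequality turns Eq.~(\ref{wgrow}) into
\[
w_{n+1}^2/w_n^2\ge2p\max\{\tfrac12,\,1-C(T/\Upsilon_n)^{1/2}\}.
\]
The corrections are summable, uniformly in $T$. Therefore
\begin{equation}
w_n\asymp(2p)^{(n-j)/2}w_j\qquad(T<T_c,\ n\ge j\ge m).
\label{wvol}
\end{equation}

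\medskip
\emph{The range of linear response}:
Let $I$ be the set of levels $n<m$ if the flow leaves through the bottom, and the set of all levels otherwise. For $n\in I$ put
\[
\Phi_n=2^{\theta(n-m)_+},\qquad\rho_n=w_n/\Phi_n .
\]
On $I$ we have $\Upsilon_n\asymp\Phi_n$. By Eqs.~(\ref{volume}) and (\ref{wgrow}) and the bound on $\theta$, we also have $\sqrt2\rho_n\le\rho_{n+1}\le C\rho_n$. Let $D_n=J_n-J_n^0$, with both couplings computed from the same bare couplings. \emph{There is a constant $\bar\rho>0$ such that, for $n\in I$ with $\rho_n\le\bar\rho$,}
\begin{equation}
\|D_n\|_2+\|a_n-\hat a_n\|_2\le Cw_n\rho_n^{1/5}\le w_n/2,\qquad\|D_n\|_4+\|u_n\|_4\lesssim w_n .
\label{lin}
\end{equation}

The errors vanish at $n=0$. Suppose that their sum is at most $w_j/2$ for all $j<n$. Eqs.~(\ref{usum}) and (\ref{four}) give $\|u_j\|_4\lesssim w_j$ for $j\le n$, as before. Since $|D'|\le\sum_i|D^{(i)}|+|h|$, the same argument gives $\|D_j\|_4\lesssim w_j$. None of the constants here or below depends on $\bar\rho$.

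To bound the error made in one step we use
\[
|\phi'(k+v)-\phi'(k)|\le4\min\{1,|v|/\max(|k|,T)\}.
\]
This follows from $|\phi'|\le1$ and $\phi''\le1/T$, together with $\phi''(k+v)\le1/|k|$ for $|v|\le|k|/2$. For the step from level $j$, put
\[
Z=|h|+|K_1-K_1^0|+|K_2-K_2^0|,\qquad G=\min_\pm|K_\pm^0|,\qquad
S_j=4|h|\min\left\{1,\frac{Z}{\max(G,T)}\right\}.
\]
By Eq.~(\ref{recab}), $a'=A_1+\alpha_1h+e$ and $b'=B_2+\alpha_2h+e'$, with $|e|+|e'|\le S_j$. The remainders $e,e'$ are odd in the bare fields, so Eq.~(\ref{volume}) applies to them. By Eq.~(\ref{recJ}), $|D'|\le\max_i|K_i-K_i^0|+S_j$. Gauge symmetry makes $D_j$ centered, so $\|D_{j+1}\|_2\le(2p)^{1/2}\|D_j\|_2+\|S_j\|_2$. Altogether
\begin{equation}
\|D_n\|_2+\|a_n-\hat a_n\|_2\lesssim\sum_{j<n}(2p)^{(n-j)/2}\|S_j\|_2 .
\label{sum}
\end{equation}
The fourth moment bounds give, for any $y>0$,
\begin{equation}
\|S_j\|_2\lesssim w_j\min\left\{\frac{w_j}{T},\ \Pp(G\le y)^{1/4}+\frac{w_j}{y}\right\}.
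\label{source}
\end{equation}

For $j<m$ we have $T\asymp1$, so $\|S_j\|_2\lesssim w_j^2$. Let $k=\min(n,m)$. By Eq.~(\ref{wgrow}), these terms contribute to Eq.~(\ref{sum}) at most a constant times
\[
(2p)^{(n-k)/2}w_k^2\sum_{j<k}(2/p)^{(k-j)/2}\lesssim w_n\rho_k\le w_n\rho_n^{1/5}.
\]
Here we used $w_k=\rho_k$, and Eq.~(\ref{wvol}) if $n>m$.

For $m\le j<n$ choose $y=\Phi_j\rho_j^{4/5}$. If $y<T$, the first entry in Eq.~(\ref{source}) is below $w_j/y=\rho_j^{1/5}$. If $y\ge T$, the second is $O(\rho_j^{1/5})$ by Eq.~(\ref{stiff}). By Eq.~(\ref{wvol}) these terms contribute at most $Cw_n\sum_j\rho_j^{1/5}\lesssim w_n\rho_n^{1/5}$. Taking $\bar\rho$ small closes the induction and proves Eq.~(\ref{lin}).

\section{The decay of the couplings}
\label{sec:decay}

Once the fields are comparable with the couplings there is no small parameter, and we rely on the symmetries instead. \emph{Suppose that at some level $j$ the quantities $T$, $\|J_j\|_2$ and $\|a_j\|_2$ are all at most $\Phi$, and let $0<\gamma<1$. Then}
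\begin{align}
\Pp(|a_j|\ge\gamma\Phi)\ge\gamma\quad&\Longrightarrow\quad\xi\le C2^j,\label{critU}\\
\Pp(|J_j|\ge\gamma\Phi)\ge\gamma\quad&\Longrightarrow\quad\xi\ge c\,2^j.\label{critL}
\end{align}
In this section the constants depend on $\gamma$ as well as $d$. We choose energy units with $\Phi=1$.

\medskip
\emph{The upper bound}:
Call a bundle of level $j$ \emph{active} if $|A|-|B|\ge\gamma$. This has probability at least $\gamma^2/8$, as we now check. With probability at least $\gamma^2$ its first two bonds both have $|a|\ge\gamma$. Given their moduli and all the other end fields, the signs of these two fields are independent and fair, by gauge symmetry. Two of the four resulting values of $|A|$ differ by at least $2\gamma$, so one of them differs from $|B|$ by at least $\gamma$. By reflection, $|A|$ is the larger with half of the total probability.

Consider the decimation of two bundles of level $n=j+k$, with $k\ge1$. Inside the second one, $p^k$ bundles $(K^{(i)},A^{(i)},B^{(i)})$ of level $j$ touch the middle spin. The field $h$ is the sum of their $A^{(i)}$ and a remainder which does not involve the $A^{(i)}$. The derivative of the remainder with respect to $B^{(i)}$ is a signed average of magnetizations, so its modulus is at most $1$. Reversing both fields of an active bundle, so that $A^{(i)}$ becomes positive, therefore raises $h$ by at least $2\gamma$. Such a reversal preserves the distribution.

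We can now use Erd\H{o}s's antichain argument \cite{Erdos}, in its form for monotone functions \cite{AGKW}. Condition on everything except the orientations of the $N$ active bundles among these $p^k$. The orientations which put $h$ in a given half-open interval of length $2\gamma$ form an antichain. By Sperner's theorem their probability is at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$. Since $N$ is binomial, $\E(N+1)^{-1}\le8/\gamma^2p^k$. Hence
\begin{equation}
\Pp(|h|\le y)\le C(1+y)\,p^{-k/2}.
\label{anti}
\end{equation}

The couplings grow more slowly, since $\E K_n^2\le p(2p/3)^k$ by Eq.~(\ref{moments}). Take $y=(5p/6)^{k/2}$. Then $|K_1|+|K_2|\le y$ and $|h|\ge2y$, except on an event of probability at most $C(5/6)^{k/2}$. Outside that event Eq.~(\ref{forms}) gives $|J'|/T\le e^{-2y/T}\le e^{-2y}$.

Thus $v_n=\E\tanh(|J_n|/T)$ is below $1/2p^2$ at some level $n_1\le j+C$. Eq.~(\ref{basic}) and the subadditivity of $\tanh$ give $v_{n+1}\le(pv_n)^2$, so $v_n\le2^{-2^{n-n_1}}$ for $n\ge n_1$. Finally $y\le(1+y)\tanh y$ for $y\ge0$, which implies
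\[
J(n)\le(T+\|J_n\|_4)\,v_n^{1/4}.
\]
The prefactor grows at most exponentially in $n$. Therefore $1/\xi\ge2^{-n_1}(\ln2)/4$, which proves Eq.~(\ref{critU}).

\medskip
\emph{The lower bound}:
If $|K_1|,|K_2|\ge\kappa$ and $|h|\le\max(\kappa,T)$, Eq.~(\ref{forms}) gives
\begin{equation}
|J'|\ge\frac\kappa4\int_{-\kappa}^{\kappa}\phi''(h+y)\,dy\ge\frac{\kappa^2}{30\max(\kappa,T)} .
\label{kappa}
\end{equation}
Indeed the integral is at least $\tanh1$ when $\kappa\ge T$, and at least $(2\kappa/T)\,{\rm sech}^22$ otherwise. Let $\kappa_0=\gamma$, and let $\kappa_{k+1}$ be the right side of Eq.~(\ref{kappa}) at $\kappa=\kappa_k$. Induction shows that
\[
\kappa_k\ge(\gamma/30)^{2^k},\qquad\max(\kappa_k,T)\ge\delta_k\equiv\gamma\,30^{-k}.
\]

Put $\Lambda_0=4/\gamma$ and $\Lambda_{k+1}=2\Lambda_k+4(2p)^{k+1}$. Let $\Pi_k$ be the probability that a bond of level $j+k$ has $|J|\ge\kappa_k$ and $u\le\Lambda_k$. By Eq.~(\ref{usum}), $\E u_{j+k}\le2(2p)^k$. Markov's inequality then gives $\Pi_0\ge\gamma/2$.

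Suppose the first bond of a bundle has these two properties. With probability at least $1/2$, the values of $u$ for the other bonds sum to at most $2(2p)^{k+1}$. Given this, their total coupling opposes that of the first bond with probability at most $1/2$, by gauge symmetry. So the event
\[
|K|\ge\kappa_k,\qquad|A|+|B|\le\Lambda_{k+1}/2
\]
has probability at least $\Pi_k/4$.

On this event $B$ and $-A$ have the same distribution. Divide their range into $N_k\le C^{k+1}$ cells of length at most $\delta_k$. By the Cauchy-Schwarz inequality, two independent bundles both satisfy the event, with $B_1$ and $-A_2$ in the same cell, with probability at least $(\Pi_k/4)^2/N_k$. In that case $|h|\le\delta_k$, and the new bond has $|J'|\ge\kappa_{k+1}$ and $u'\le\Lambda_{k+1}$. Therefore
\[
\ln(1/\Pi_{k+1})\le2\ln(1/\Pi_k)+C(k+1),
\]
and so $\Pi_k\ge e^{-C2^k}$. Since $J(j+k)\ge\kappa_k\Pi_k^{1/2}$, Eq.~(\ref{critL}) follows.

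\section{Droplet scaling and the crossover function $f(R)$}
\label{sec:crossover}

We can now prove the Theorem. If $H=0$ and $I$ is infinite, then $\Upsilon_n\gtrsim1$ for all $n$, and both $\xi$ and $L_*$ are infinite. Otherwise let $j$ be the last level in $I$ with $\rho_j\le\bar\rho$, or $j=0$ if $H>\bar\rho$. We may take the constant $\bar\rho$ as small as we wish. On $I$ the ratio $w_n/\Upsilon_n$ is of order $\rho_n$, which grows geometrically. Hence $2^j\asymp L_*$.

By Eqs.~(\ref{moments}) and (\ref{lin}), $\|J_j\|_2\asymp\|J_j\|_4\asymp\Phi_j$ and $\|a_j\|_2\asymp\|a_j\|_4\asymp w_j\le\Phi_j$. (At $j=0$ these statements are immediate.) Also $T\lesssim\Phi_j$. The Paley-Zygmund inequality gives $\Pp(|J_j|\ge c\Phi_j)\ge c$. Thus Eq.~(\ref{critL}) applies with $\Phi=C\Phi_j$, and $\xi\gtrsim2^j$.

For the upper bound there are two cases. If $j+1\in I$ or $H>\bar\rho$, then $w_j\gtrsim\Phi_j$. The Paley-Zygmund inequality for $a_j$ and Eq.~(\ref{critU}) give $\xi\lesssim2^j$. Otherwise $j+1=m$, $\Upsilon_m\le T/2p$ and $w_j\le\bar\rho$. One more step gives $\|D_m\|_2\le C\bar\rho$, with $C$ independent of $\bar\rho$. Since $T>1/M$, we have $J(m)\le3T/4p$ for small $\bar\rho$. Eq.~(\ref{xidef}) again gives $\xi\lesssim2^j$. Hence $\xi\asymp L_*$ in all cases.

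For $T<T_c$ and $n\ge m$, Eq.~(\ref{wvol}) reads
\begin{equation}
\rho_n\asymp z\,(L/\ell)^{d/2-\theta}.
\label{rho}
\end{equation}
Since $d/2-\theta\ge1$, and $w_n\ge Hp^{n/2}\ge HL$, we have $\rho_n\gtrsim HL$ throughout $I$. This gives $\xi\lesssim1/H$ and completes Eq.~(\ref{main}).

If $z=w_m\le1$, then $j\ge m-C$. For $T>T_c$ this means $2^j\asymp\ell$. For $T<T_c$, Eq.~(\ref{rho}) gives $2^j\asymp\ell z^{-1/(d/2-\theta)}$. If $z\ge1$, then $j<m$ and $w_j\asymp1$. Eqs.~(\ref{volume}) and (\ref{wgrow}) give $p^{(m-j)/2}\lesssim z\lesssim(2p)^{(m-j)/2}$. This proves Eq.~(\ref{cross}), and with it the Theorem.

Eq.~(\ref{cross}) is already a form of critical point scaling. An AT line in the scaling region would make $\xi/\ell$ diverge at a nonzero value of $z$. Instead $\xi/\ell$ lies between two positive, finite functions of $z$ alone, however close $T$ is to $T_c$.

To express this in terms of $R$, the exponents in Eq.~(\ref{fdef}) must exist. \emph{Assume that near $T_c$ the zero-field flow satisfies}
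\begin{equation}
\ell\asymp|t|^{-\nu},\qquad q_n\asymp L^{-(d-2+\eta)/2}\quad(L\le\ell).
\label{hyp}
\end{equation}
\emph{Then, uniformly for small $|t|$ and $0<H<1$,}
\begin{equation}
\frac{1}{\xi H^{4/(d+2-\eta)}}\asymp
\begin{cases}
R^\nu, & R\ge1,\\
1, & |R|\le1,\\
|R|^{-x}, & R\le-1,
\end{cases}
\label{fR}
\end{equation}
\emph{with $x$ given by Eq.~(\ref{xdef}).}

To see this, put $y_H=(d+2-\eta)/4$ and $L_H=H^{-1/y_H}$. Eq.~(\ref{hyp}) gives $w_n\asymp(L/L_H)^{y_H}$ for $L\le\ell$. It also gives $L_H/\ell\asymp|R|^\nu$, so $z\asymp|R|^{-\nu y_H}$. For $|R|\le1$ the condition $w_j\asymp1$ yields $\xi\asymp L_H$. For $R\ge1$ we have $\xi\asymp\ell$. For $R\le-1$,
\[
L_H/\xi\asymp|R|^{\nu-\nu y_H/(d/2-\theta)}=|R|^{-x}.
\]
Thus $f(R)$ has no zero, and its tail is the one predicted in Ref.~\cite{YM}.

The bounds obtained on the exponents may be compared with the numerical values of Yeo and Moore for Scheme II.

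\medskip
\emph{Critical exponents}: If $\eta$ exists, Eqs.~(\ref{volume}) and (\ref{wgrow}) give $(d-1)/2\le y_H\le d/2$, that is, $2-d\le\eta\le4-d$. They found $\eta\approx-0.56$ in $d=3$.

\emph{Droplet exponents}: In $d=3$ we have shown that $0.06<\theta\le1/2$. They found $\theta\approx0.26$, and from it $x\approx0.34$.

\section{Discussion}
\label{sec:discussion}

The Imry-Ma argument makes two assumptions. One is that zero-field quantities describe the system up to the length at which the two energies balance. The other is that correlations decay on that same length. For Scheme II, Eq.~(\ref{lin}) establishes the first, and Eqs.~(\ref{critU}) and (\ref{critL}) establish the second. The proof also shows why the zero-temperature exponent $\theta$ appears in a critical scaling function. When $T<T_c$ and $z$ is small, the flow leaves the critical region while the response is still linear. The scales between $\ell$ and $\xi$ are then governed by the zero-temperature recursion.

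The Theorem holds in every dimension $d\ge3$. The absence of a zero of $f(R)$ in Scheme II is therefore a property of that scheme, and does not single out $d\le6$. Its origin is Eq.~(\ref{anti}): the fields accumulate on spins of ever larger coordination number, and they outgrow the couplings even in the nonlinear regime. This mechanism is absent in Scheme I of Ref.~\cite{YM} and in the related scheme of Ref.~\cite{AB}, where a transition is seen in high dimension. Our proof does not cover those schemes, or the cubic lattice.

Two questions remain for Scheme II itself. We have not proved the zero-field scaling in Eq.~(\ref{hyp}), on which Eq.~(\ref{fR}) depends, although the Theorem does not. We have also determined $\xi$ only to within constant factors, and have not shown that the left side of Eq.~(\ref{fdef}) converges. Since the recursion has a discrete scale factor, any such limit may have to allow for a periodic dependence on $\ln H$.

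\end{document}
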